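\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\QCSP{QCSP}
\DeclareMathOperator\DQCSP{DQCSP}
\DeclareMathOperator\Pol{Pol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The size of the reduction from the Quantified CSP to the CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhuk reduced the Quantified CSP to the CSP for all constraint languages with the Polynomially Generated Powers (PGP) Property. For a sentence with $n$ universal variables over an $r$-switchable language his reduction creates about $n^r$ instances. We show that $O(d(n))$ instances suffice, where $d(n)$ is the least size of a generating set of the $n$-th power. For $\ell$ universal blocks each instance is larger than the sentence by a factor $O(\ell^{\log_2(r+1)})$. For fixed $\ell$ this determines, for every PGP language and up to a constant factor, how many plays of the Universal Player have to be checked. For growing $\ell$ the exponent cannot be lowered in general. Without the PGP property we determine this number up to a polynomial factor. That result also holds for Henkin quantifiers, and it extends Zhuk's classification to them.
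\end{abstract}

\section{Introduction}

Fix a finite set $A$ with $|A|\ge 2$ and a finite set $\Gamma$ of relations on $A$. The problem $\CSP(\Gamma)$ asks whether a conjunction $\Phi$ of relations from $\Gamma$ is satisfiable. The problem $\QCSP(\Gamma)$ asks for the truth value of a sentence
\begin{equation}\label{linear}
\exists Y_0\,\forall X_1\,\exists Y_1\dots\forall X_\ell\,\exists Y_\ell\;\Phi,
\end{equation}
where $X_j$ and $Y_j$ are blocks of variables and $Y_j$ may be empty. We denote the universal variables by $x_1,\dots,x_n$ and the length of the sentence by $N$. We write $[n]=\{1,\dots,n\}$, and $\Gamma^*$ is $\Gamma$ together with all relations $x=c$, $c\in A$.

A more general problem, $\DQCSP(\Gamma)$, allows \emph{Henkin quantifiers}:
\begin{equation}\label{henkin}
\forall x_1\dots\forall x_n\,\exists y_1(D_1)\dots\exists y_m(D_m)\;\Phi .
\end{equation}
Here $D_j\subseteq[n]$, and $y_j$ may depend only on the $x_i$ with $i\in D_j$. For Boolean clauses this problem is NEXP-complete \cite{PRA}, while for Horn clauses it is in P \cite{BKB}.

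Let $\Psi$ be such a sentence and $S\subseteq A^n$. We say that the Existential Player (EP) \emph{wins on $S$} if there are functions $f_j$ such that $\Phi(\alpha,f_1(\alpha|_{D_1}),\dots,f_m(\alpha|_{D_m}))$ holds for all $\alpha\in S$. Otherwise the Universal Player (UP) wins on $S$. Thus $\Psi$ holds exactly when the EP wins on $A^n$. Take a copy of $\Phi$ for each $\alpha\in S$ and a variable for each value $f_j(\alpha|_{D_j})$. This gives an instance $\Psi[S]$ of $\CSP(\Gamma^*)$, which is satisfiable if and only if the EP wins on $S$. We call $S$ \emph{complete} for a class of sentences if the UP wins on $S$ in every false sentence of the class. A small complete set is therefore a small reduction to the CSP.

Chen \cite{Chen} related complete sets to generating sets. Let $d(n)$ be the least number of tuples generating $A^n$ under the polymorphisms $\Pol(\Gamma)$. We say that $\Pol(\Gamma)$ has the \emph{PGP property} if $d(n)$ is bounded by a polynomial. A \emph{switch} of a tuple is a pair of neighbouring entries that differ. The clone $\Pol(\Gamma)$ is \emph{$r$-switchable} if every $A^n$ is generated by the tuples with at most $r$ switches.

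\begin{thm}[\cite{ZhukGap}]\label{gap}
$\Pol(\Gamma)$ has the PGP property if and only if it is $r$-switchable for some $r$.
\end{thm}

Let $\Gamma^+$ be the following language on the set of all functions $A^A\to A$. It consists of the relations of $\Gamma$, imposed pointwise, and the singletons $\{\gamma_c\}$ for $c\in A$, where $\gamma_c(\varphi)=\varphi(c)$. The next theorem was obtained for languages with constants in \cite{Chen,CMMZ} and in general by Zhuk. Its last sentence rests on the CSP dichotomy \cite{Bulatov,ZhukCSP}.

\begin{thm}[\cite{ZhukPGP}]\label{old}
Suppose $\Pol(\Gamma)$ has the PGP property. Then $\QCSP(\Gamma)$ reduces in polynomial time to $\CSP(\Gamma^*)$ and is polynomially equivalent to $\CSP(\Gamma^+)$. It is in P if $\Gamma^+$ has a weak near-unanimity (WNU) polymorphism, and it is NP-complete otherwise.
\end{thm}

The reduction in \cite{ZhukPGP} produces one instance for each choice of at most $r$ universal variables. This can be far more than necessary.

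\textbf{Example.} Suppose $\Gamma$ has a near-unanimity polymorphism of arity $k+1$. By \cite{BP}, a set of tuples generates $A^n$ as soon as it shows every pattern on every $k$ coordinates. Hence $\Pol(\Gamma)$ is $(k-1)$-switchable, and a random choice of tuples gives $d(n)=O(\log n)$. In general $k-1$ cannot be lowered, as the relation $\{0,1,2\}^k\setminus\{(0,1,0,1,\dots)\}$ shows. So the reduction checks about $n^{k-1}$ instances, although $O(\log n)$ plays decide a $\forall\exists$-sentence. Our results give a complete set of size $O(\log n)$ for any fixed number of alternations, and one of size $O(n^{\log_2k}\log n)$ in general.

In \cite[Question 2]{ZhukPi2} Zhuk asks for the smallest set $S\subseteq A^n$ on which the UP wins in all No-instances of $\QCSP(\Gamma)$ with $n$ universal variables. As recorded there, tuples with boundedly many switches suffice under the PGP property, and otherwise no set of polynomial size does. The same paper shows that a set of polynomial size \emph{depending on the instance} exists unless $\QCSP(\Gamma)$ is PSpace-hard. Such a set does not give a reduction to the CSP.

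\section{Main Results}

Let $n\ge2$. By $\sigma(n_1,\dots,n_\ell)$ we denote the least size of a set that is complete for the sentences (\ref{linear}) with $|X_j|=n_j$, where $n=n_1+\dots+n_\ell$. The quantity in Zhuk's question is $\sigma(n):=\sigma(1,\dots,1)$. By $\sigma_H(n)$ we denote the analogous number for the sentences (\ref{henkin}). In the lower bounds on these numbers we assume that $\Gamma$ contains the equality relation, which does not affect $\Pol(\Gamma)$. All hidden constants may depend on $\Gamma$, $r$ and $\varepsilon$.

\begin{thm}\label{size}
Suppose $\Pol(\Gamma)$ is $r$-switchable and $h=\lfloor\log_2(r+1)\rfloor$. Then
$$d(n)\le\sigma(n_1,\dots,n_\ell)\le O\big(d(n)\cdot \ell^{h}\big).$$
In particular, $\sigma(n_1,\dots,n_\ell)=\Theta(d(n))$ for each fixed $\ell$.

Moreover, for every $\varepsilon>0$ a sentence (\ref{linear}) can be turned into an equivalent conjunction of $O(d(n)n^\varepsilon)$ instances of $\CSP(\Gamma^*)$, each with $O(\ell^hN)$ constraints. This takes time $O(d(n)n^{\varepsilon}\ell^hN)$ up to logarithmic factors.
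\end{thm}

\begin{cor}\label{time}
If, in addition, $\Gamma^+$ has a WNU polymorphism, then $\QCSP(\Gamma)$ can be solved in time $O(d(n)\,\ell^{6h}N^7)$.
\end{cor}

Neither of the two factors $d(n)$ and $\ell^h$ can be avoided.

\begin{thm}\label{lower}
For all $k\ge0$ and $h\ge1$ there is a language $\Gamma_{k,h}$ on at most $h+4$ elements such that
\begin{enumerate}
\item $\Pol(\Gamma_{k,h})$ is $(2k+2^{h+1}-3)$-switchable, $d(n)=O(n^k\log n)$, and $\QCSP(\Gamma_{k,h})$ is in P;
\item $\sigma(n)=\Omega(n^{k+h})$;
\item if $k\ge2$ and the Strong Exponential Time Hypothesis (SETH) holds, then for no $\varepsilon>0$ can $\forall\exists$-sentences over $\Gamma_{k,h}$ be evaluated in time $O(N^{k-\varepsilon})$.
\end{enumerate}
\end{thm}

For $k=0$ and $r=2^{h+1}-3$ we have $\lfloor\log_2(r+1)\rfloor=h$. So the exponent of $\ell$ in Theorem~\ref{size} is attained for every $h$. Item 3 concerns arbitrary algorithms. Under SETH it shows that, for these languages and fixed $\ell$, Corollary~\ref{time} is optimal up to a power of $N$ that does not depend on $k$.

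Next we drop the PGP property. Call $B\subseteq A$ \emph{separated} if every surjective $f\in\Pol(\Gamma)$ has a coordinate $j$ such that
$$u_j=u'_j\ \text{ and }\ f(u),f(u')\in B\quad\Longrightarrow\quad f(u)=f(u').$$
Singletons are separated. Let $b$ be the largest size of a separated set.

\begin{thm}\label{base}
For every $\Gamma$ we have
$$b^{\,n-2|A|}\le d(n)\le\sigma(n)\le\sigma_H(n)\le b^n\,n^{O(1)},$$
and $\DQCSP(\Gamma)$ reduces to $\CSP(\Gamma^*)$ in time $b^nN^{O(1)}$. The PGP property holds if and only if $b=1$.
\end{thm}

For $b=1$ this extends the classification in Theorem~\ref{old} to Henkin quantifiers, and we also obtain the winning strategies.

\begin{thm}\label{dep}
Suppose $\Pol(\Gamma)$ is $r$-switchable. Then $\DQCSP(\Gamma)$ is in P if $\Gamma^+$ has a WNU polymorphism, and it is NP-complete otherwise. The set $S$ of tuples with at most $r$ switches is complete for the sentences (\ref{henkin}). From any solution of $\Psi[S]$ one can build in polynomial time circuits computing a winning strategy of the EP on $A^n$.
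\end{thm}

We do not find the exact order of $\sigma(n)$ for every language. With unbounded alternation a gap of $n^h$ remains in the PGP case. In the other case a polynomial gap remains, even for fixed $\ell$.

Section~\ref{SecMain} states the main reduction and derives the results above from it, apart from Theorem~\ref{lower}. Section~\ref{SecGen} proves the lemmas on generating sets. The main reduction is proved in Section~\ref{SecProof}, and Theorem~\ref{lower} in Section~\ref{SecLower}.

\section{Main Reduction}\label{SecMain}

Let $\Psi$ be a sentence (\ref{linear}) and let $g=(g^1,\dots,g^K)\in(A^n)^K$. We call $g^1,\dots,g^K$ \emph{tracks}. For $\pi\in[K]^\ell$ let $g[\pi]\in A^n$ be the tuple that agrees with $g^{\pi_j}$ on the block $X_j$, for every $j$. So $\pi$ tells the UP which track to follow in each block.

For $\Pi\subseteq[K]^\ell$ we define an instance $\Psi\langle g,\Pi\rangle$ of $\CSP(\Gamma^*)$. It contains one copy of $\Phi$ for each $\pi\in\Pi$, in which
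\begin{enumerate}
\item the universal variables are replaced by the entries of $g[\pi]$;
\item each variable $y\in Y_j$ is replaced by $y^{\pi_1,\dots,\pi_j}$.
\end{enumerate}
The first $j$ blocks of $g[\pi]$ depend only on $\pi_1,\dots,\pi_j$. Therefore
\begin{equation}\label{sound}
\text{if the EP wins on }\{g[\pi]\mid\pi\in\Pi\},\text{ then }\Psi\langle g,\Pi\rangle\text{ is satisfiable.}
\end{equation}

\begin{thm}\label{main}
Suppose $\Pol(\Gamma)$ is $r$-switchable, $K=r+1$, and $G$ generates $(A^n)^K$. Let $\Pi$ consist of all $\pi\in[K]^\ell$ with at most $h=\lfloor\log_2K\rfloor$ switches. Then $\Psi$ holds if and only if $\Psi\langle g,\Pi\rangle$ is satisfiable for every $g\in G$.
\end{thm}

Note that $|\Pi|\le K^{h+1}\ell^h$. The following lemmas are proved in Section~\ref{SecGen}.

\begin{lem}\label{generates}
A set that is complete for the sentences (\ref{linear}) with given block sizes generates $A^n$.
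\end{lem}

\begin{lem}\label{construct}
Suppose $\Pol(\Gamma)$ is $r$-switchable and $K=r+1$. Then $d(Kn)=O(d(n))$. For every $\varepsilon>0$ a generating set of $A^{Kn}$ of size $O(d(n)n^\varepsilon)$ can be computed in time $O(d(n)n^{1+\varepsilon})$.
\end{lem}

\begin{lem}\label{expo}
$d(n)\ge b^{\,n-2|A|}$.
\end{lem}

A \emph{labelling} is a map $\lambda\colon[n]\times A\to A$. We view it as a tuple by ordering $[n]\times A$ lexicographically. The labelling $\iota$ is given by $\iota(i,c)=c$. An interval $I\subseteq[n]$ is \emph{small} for $\lambda$ if $|\lambda(I\times A)|\le b$. A partition of $[n]$ into intervals is \emph{admissible} for $\lambda$ if each part is small or is a single point.

\begin{lem}\label{merge}
There is a constant $M$ such that, for every $n$, the labelling $\iota$ is generated by the labellings that have an admissible partition with at most $M$ parts.
\end{lem}

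\begin{lem}\label{program}
Suppose $\Pol(\Gamma)$ is $r$-switchable. In time polynomial in $n$ one can build a circuit that computes $\iota$ from the labellings with at most $r$ switches and whose gates belong to a fixed finite set of polymorphisms.
\end{lem}

We now derive the main results.

\begin{proof}[Proof of Theorem~\ref{size}]
The lower bound is Lemma~\ref{generates}. For the upper bound take $G$ of size $d(Kn)$ and put $S=\{g[\pi]\mid g\in G,\ \pi\in\Pi\}$. If $\Psi$ is false, then some $\Psi\langle g,\Pi\rangle$ is unsatisfiable by Theorem~\ref{main}, and the UP wins on $S$ by (\ref{sound}). By Lemma~\ref{construct} we have $|S|=O(d(n)\ell^h)$. For the algorithm we take the set $G$ computed in Lemma~\ref{construct} and output the instances $\Psi\langle g,\Pi\rangle$. A sequence $\pi_1,\dots,\pi_j$ is stored as the list of its switches.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{time}]
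In $\Psi\langle g,\Pi\rangle$ replace each constant $c$ by $\gamma_c$ and read the result as an instance of $\CSP(\Gamma^+)$. It is satisfiable exactly when $\Psi\langle\varphi\circ g,\Pi\rangle$ is satisfiable for all $\varphi\colon A\to A$. By (\ref{sound}) and Theorem~\ref{main}, $\Psi$ holds if and only if all these instances of $\CSP(\Gamma^+)$ are satisfiable. Bodirsky \cite[Theorem 1.1]{Bodirsky} decides an instance of length $L$ over a fixed finite language with a Taylor polymorphism, in particular with a WNU, in time $\widetilde O(L^6)$. It remains to take $\varepsilon=1/2$ in Theorem~\ref{size}.
\end{proof}

For a labelling $\lambda$ and $\alpha\in A^n$ put $\lambda(\alpha)=(\lambda(1,\alpha_1),\dots,\lambda(n,\alpha_n))$. The next lemma is Chen's reactive composition \cite{Chen} with maps that act on each coordinate separately, as in \cite{CMMZ}. The point is that such maps respect all dependency sets.

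\begin{lem}\label{compose}
Suppose $\iota=f(\lambda^1,\dots,\lambda^q)$ with $f\in\Pol(\Gamma)$, and $\lambda^p(\alpha)\in S$ for all $p$ and $\alpha$. If $f_1,\dots,f_m$ win on $S$ in a sentence (\ref{henkin}), then the functions
$$F_j(\alpha|_{D_j})=f\big(f_j(\lambda^1(\alpha)|_{D_j}),\dots,f_j(\lambda^q(\alpha)|_{D_j})\big)$$
win on $A^n$.
\end{lem}

\begin{proof}
The right-hand side depends only on $\alpha|_{D_j}$. For each $\alpha$ the strategy on $S$ extends $\lambda^1(\alpha),\dots,\lambda^q(\alpha)$ to $q$ solutions of $\Phi$. Applying $f$ to them we get the solution $(\alpha,F_1(\alpha|_{D_1}),\dots,F_m(\alpha|_{D_m}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base}]
Let $S$ consist of the tuples that can be cut into at most $M$ intervals with at most $b$ different entries in each. By Lemmas~\ref{merge} and~\ref{compose}, $S$ is complete for the sentences (\ref{henkin}). It has $O(n^Mb^n)$ elements, and $\Psi[S]$ can be written down in time $b^nN^{O(1)}$. The lower bounds are Lemmas~\ref{generates} and~\ref{expo}. These bounds show that $d(n)$ is polynomially bounded exactly when $b=1$.
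\end{proof}

\begin{proof}[Proof of Theorem~\ref{dep}]
The tuple $\lambda(\alpha)$ is a subsequence of $\lambda$, so it has no more switches than $\lambda$. Hence Lemma~\ref{compose} applies to $S$ and to the operation $f$ computed by the circuit of Lemma~\ref{program}. This proves that $S$ is complete. The formula for $F_j$ gives the required circuits, because the table of $f_j$ is a part of the solution of $\Psi[S]$.

Replace each constant $c$ in $\Psi[S]$ by $\gamma_c$. A solution of the resulting instance of $\CSP(\Gamma^+)$ gives, at $\varphi=\mathrm{id}$, a solution of $\Psi[S]$, so $\Psi$ holds. Conversely, suppose $F_1,\dots,F_m$ win on $A^n$. Then we get a solution by assigning the function $\varphi\mapsto F_j(\varphi\circ\beta)$ to the variable that stands for $f_j(\beta)$. Thus $\DQCSP(\Gamma)$ reduces to $\CSP(\Gamma^+)$. As it contains $\QCSP(\Gamma)$, the classification follows from Theorem~\ref{old}.
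\end{proof}

\section{Generating sets}\label{SecGen}

\subsection{Lower bounds.}

We use the classical fact that a nonempty relation is preserved by $\Pol(\Gamma)$ if and only if it is \emph{pp-definable}, that is, definable from $\Gamma$ and equality using $\exists$ and $\wedge$ \cite{Geiger}.

\begin{proof}[Proof of Lemma~\ref{generates}]
A complete set $S$ is nonempty, since some sentence is false. Let $\exists Y\,\Phi$ define the relation generated by $S$. Consider the sentence (\ref{linear}) with this $\Phi$, with $Y_\ell=Y$, and with the other $Y_j$ empty. The EP wins on $S$, so the sentence holds. Hence the relation is $A^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{expo}]
We may assume $n>|A|$. Let $B$ be a separated set of size $b$, let $G$ generate $A^n$, and let $\beta\in B^{n-|A|}$. Write the tuple that lists all of $A$ and continues with $\beta$ as $f(g_1,\dots,g_q)$, where $g_1,\dots,g_q\in G$. Then $f$ is surjective, so it has a coordinate $j$ as in the definition of a separated set. This means that $\beta$ is the image of the last $n-|A|$ entries of $g_j$ under some map $A\to B$. Hence $b^{n-|A|}\le|G|\cdot b^{|A|}$.
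\end{proof}

\subsection{Computing small generating sets.}

\begin{proof}[Proof of Lemma~\ref{construct}]
Let $L\ge r$ and $m\ge1$. Suppose $G_1$ generates $(A^m)^r\times A^L$ and $G_2$ generates $A^{[L]\times A^r}$. For $g=(g^1,\dots,g^r,g^0)\in(A^m)^r\times A^L$ and $g'\in A^{[L]\times A^r}$ define an $L\times m$ matrix by
$$(g\otimes g')(i,j)=g'\big(i,(g^1(j),\dots,g^r(j))\big).$$
We claim that the relation $R$ generated by $\{g\otimes g'\mid g\in G_1,\ g'\in G_2\}$ is $A^{Lm}$.

For fixed $g\in G_1$ the map $g'\mapsto g\otimes g'$ only copies coordinates, so it commutes with polymorphisms. Hence $R$ contains $g\otimes g'$ for \emph{all} $g'$. Fix distinct $i_1,\dots,i_r\in[L]$. Let $E(g)$ be the matrix whose row $i_p$ is $g^p$ and whose other rows $i$ are constantly $g^0(i)$. It has the form $g\otimes g'$, so $E(g)\in R$ for $g\in G_1$. The map $E$ also only copies coordinates, so $E(g)\in R$ for all $g$. Thus $R$ contains all matrices with at most $r$ nonconstant rows. These include all matrices that have at most $r$ switches when read row by row, and the claim follows.

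A projection of a generating set is a generating set. So $d$ is monotone and
\begin{equation}\label{rec}
d(n)\le d\big(r\lceil n/L\rceil+L\big)\cdot d\big(L|A|^r\big).
\end{equation}
Applying (\ref{rec}) to $Kn$ with $L=2rK$ we get $d(Kn)=O(d(n))$.

Put $\theta=\liminf\log d(n)/\log n$. We have $d(n)\le n^{\theta+\varepsilon/4}$ for infinitely many $n$. So we can fix $L>r+1$ with $d(L|A|^r)\le(L/(r+1))^{\theta+\varepsilon/2}$, and a set $G_2$ of size $d(L|A|^r)$. For large $n$ we have $r\lceil n/L\rceil+L\le(r+1)n/L$. Hence the construction above, used recursively, gives a generating set of $A^n$ of size $O(n^{\theta+\varepsilon/2})$ in time $O(n^{1+\theta+\varepsilon/2})$. We run it for $Kn$ and note that $d(n)\ge n^{\theta-\varepsilon/2}$ for large $n$.
\end{proof}

\subsection{Merging values.}

The next proof adapts the way switches are removed in \cite{ZhukGap}.

\begin{proof}[Proof of Lemma~\ref{merge}]
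If $b=|A|$, take $M=1$. Otherwise, no set $B$ of size $b+1$ is separated. So there is a surjective polymorphism $f_B$, of some arity $q_B$, with the following property. For each $p\in[q_B]$ there are tuples $u^p,v^p$ with the same $p$-th entry such that $f_B(u^p)$ and $f_B(v^p)$ are different elements of $B$. Put $m=\sum_Bq_B$ and $M=2m$.

Let $R$ be generated by the labellings named in the lemma. We show that $R$ contains every $\lambda$ with an admissible partition $\mathcal P$. This suffices, since the partition into points is always admissible. The claim is clear for $|\mathcal P|\le M$. Otherwise let $J_p$, for $p\in[m]$, be the union of the parts number $2p-1$ and $2p$. We use induction on $|\mathcal P|$ and, for fixed $\mathcal P$, on $\sum_p|\lambda(J_p\times A)|$.

If some $J_p$ is small, we join its two parts and apply the induction hypothesis. Otherwise each $\lambda(J_p\times A)$ contains a set of size $b+1$. By the choice of $m$, some such set $B$ occurs for $q=q_B$ indices, say for $p=1,\dots,q$. Put $f=f_B$. Choose right inverses $e_0,e_1,\dots,e_q\colon A\to A^q$ of $f$ such that $e_p(f(u^p))=u^p$ and $e_p(f(v^p))=v^p$ for $p\in[q]$. Define labellings $\lambda^1,\dots,\lambda^q$ by
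$$\big(\lambda^1(i,c),\dots,\lambda^q(i,c)\big)=
\begin{cases}
e_p(\lambda(i,c)),&\text{if $i\in J_p$ with $p\in[q]$,}\\
e_0(\lambda(i,c)),&\text{otherwise.}
\end{cases}$$
Then $\lambda=f(\lambda^1,\dots,\lambda^q)$. On each part of $\mathcal P$, and on each of $J_1,\dots,J_m$, the value of $\lambda^p$ is a function of the value of $\lambda$. So $\mathcal P$ is admissible for $\lambda^p$, and no term of the sum grows. The $p$-th term decreases, because the values $f(u^p)$ and $f(v^p)$ are identified on $J_p$. By induction all $\lambda^p$ are in $R$, and hence so is $\lambda$.
\end{proof}

\subsection{A small circuit.}

\begin{proof}[Proof of Lemma~\ref{program}]
Let $0\le p\le n|A|$. Let $\Lambda_p$ consist of the labellings that have at most $r$ switches among the first $p$ positions and whose value at any later position $(i,c)$ depends only on $c$. Each $\Lambda_p$ has polynomial size, $\iota\in\Lambda_0$, and $\Lambda_{n|A|}$ is the set of inputs.

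Take $\lambda\in\Lambda_p$ with $p<n|A|$. Its first $p+1$ positions form at most $r+2$ intervals on which $\lambda$ is constant. The other positions fall into at most $|A|$ classes according to $c$. So $\lambda$ arises by repeating the entries of a tuple of length at most $r+2+|A|$, in which we list the intervals first. This short tuple is obtained from tuples with at most $r$ switches by one polymorphism from a fixed finite list. Repeating their entries in the same way gives members of $\Lambda_{p+1}$. Thus one gate computes $\lambda$ from $\Lambda_{p+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{SecProof}

We first show that the UP needs very few plays. As in \cite{ZhukPGP}, we apply switchability to the whole game tree.

\begin{lem}\label{plays}
Suppose $\Pol(\Gamma)$ is $r$-switchable and the sentence (\ref{linear}) is false. Then the UP wins on a set $T$ with $|T|\le r+1$.
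\end{lem}

\begin{proof}
Order $V=A^1\cup\dots\cup A^n$ by length and then lexicographically. For $\mu\in A^V$ and $\alpha\in A^n$ put
$$\mu[\alpha]=\big(\mu(\alpha_1),\mu(\alpha_1\alpha_2),\dots,\mu(\alpha_1\dots\alpha_n)\big).$$
Consider the conjunction of copies of $\Phi$, one for each $\alpha\in A^n$. In the copy for $\alpha$ the universal variables take the values $\mu[\alpha]$, and an existential variable $y$ preceded by $i$ universal variables is replaced by $y^{\alpha_1\dots\alpha_i}$. Let $R\subseteq A^V$ be the set of $\mu$ for which this conjunction is satisfiable.

The relation $R$ is preserved by $\Pol(\Gamma)$. Since the sentence is false, $R$ does not contain the map sending each word to its last letter. Hence some $\mu\notin R$ has at most $r$ switches. Put $T=\{\mu[\alpha]\mid\alpha\in A^n\}$. The first $i$ entries of $\mu[\alpha]$ depend only on $\alpha_1\dots\alpha_i$. So a winning strategy of the EP on $T$ would show that $\mu\in R$. Therefore the UP wins on $T$.

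Let $\alpha<\alpha'$ be lexicographically consecutive, and suppose $\mu[\alpha]\ne\mu[\alpha']$. Then $\alpha$ and $\alpha'$ have prefixes $u$ and $u'$ of equal length with $\mu(u)\ne\mu(u')$. The words $u,u'$ are consecutive in $V$, so they form a switch of $\mu$. This switch determines $\alpha$, which is the last extension of $u$. Thus $\mu[\alpha]$ changes at most $r$ times as $\alpha$ runs through $A^n$, and $|T|\le r+1$.
\end{proof}

We now place $T$ inside a tree that does not depend on the sentence, using the heavy path decomposition \cite{ST}. Universal trees play a similar role for parity games \cite{DJT}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Psi$ holds, then all the instances are satisfiable by (\ref{sound}). Suppose $\Psi$ is false. Take $T$ from Lemma~\ref{plays} and list it, with repetitions if necessary, as $t=(t^1,\dots,t^K)$.

A \emph{node of depth $j$} is the restriction of an element of $T$ to the blocks $X_1,\dots,X_j$. The nodes form a tree whose leaves are the elements of $T$. The \emph{weight} of a node is the number of leaves below it. For each inner node choose one child of maximal weight and call it \emph{heavy}. Any other child has at most half the weight of its parent. Following heavy children from a node $v$ we reach a leaf. Let $\tau(v)$ be the least index of this leaf in the list $t$.

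Let $\alpha\in T$ pass through the nodes $v_1,\dots,v_\ell$, and put $\pi=(\tau(v_1),\dots,\tau(v_\ell))$. The track $t^{\tau(v_j)}$ extends $v_j$, so $t[\pi]=\alpha$. If $\pi_{j-1}\ne\pi_j$, then $v_j$ is not heavy. This happens at most $\log_2K$ times, so $\pi\in\Pi$.

Assume that $\Psi\langle t,\Pi\rangle$ has a solution. At the node $v_j$ let the EP give each $y\in Y_j$ the value of $y^{\tau(v_1),\dots,\tau(v_j)}$. This is a strategy, because $v_j$ determines its ancestors. By the previous paragraph it wins on $T$, a contradiction.

So the set of all $g\in(A^n)^K$ for which $\Psi\langle g,\Pi\rangle$ is satisfiable does not contain $t$. This set is preserved by $\Pol(\Gamma)$. Hence it does not contain all of $G$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{SecLower}

The domain $A$ consists of $0,1,\bot,c_1,\dots,c_h$ and, if $k\ge1$, also of $2$. The language $\Gamma_{k,h}$ consists of equality and the relations
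\begin{align}
&x,x'\in\{0,1\}\ \to\ w=0,\tag{R1}\\
&x=2\ \to\ w=2\qquad(\text{if }k\ge1),\tag{R2}\\
&x=e\ \wedge\ y,y'\in\{1,c_{j-1}\}\ \to\ w=c_j\qquad(e\in\{0,1\},\ j\in[h]),\tag{R3}\\
&\neg\big(w\in\{0,1\}\ \wedge\ v_1=\dots=v_k=2\ \wedge\ y,y'\in\{1,c_h\}\big).\tag{R4}
\end{align}
For $j=1$ the condition on $y,y'$ in (R3) is omitted. By a \emph{premise} we mean a condition on one variable that stands to the left of an arrow or inside (R4). The value $\bot$ meets no premise, and $1$ is never a conclusion.

An instance with constants is solved by propagation. We eliminate equalities and derive values by (R1)--(R3). We reject if a variable receives two values or if all premises of an (R4) constraint are met. Otherwise we get a solution by giving $\bot$ to the remaining variables.

\subsection{Generating sets.}

Put $t=2^{h+1}-2$.

\begin{lem}\label{cylinder}
Let $R\subsetneq A^n$ be pp-definable over $\Gamma_{k,h}$. Then there are disjoint $P,Q\subseteq[n]$ with $|P|\le k$ and $|Q|\le t$, and $\beta\in\{0,1\}^Q$, such that $R$ contains no tuple that equals $2$ on $P$, equals $\beta$ on $Q$, and lies in $\{0,1\}$ elsewhere.
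\end{lem}

\begin{proof}
If the equalities of the formula identify two free variables, let $Q$ consist of these two and let $\beta=(0,1)$. Otherwise eliminate the equalities and take $\alpha\notin R$. Propagation from $\alpha$ rejects. It still rejects after every entry $\bot$ or $c_j$ of $\alpha$ is replaced by $1$. Indeed, $1$ meets all premises met by these values, and it differs from every conclusion. So we may assume that $\alpha\in\{0,1,2\}^n$.

Unfold the derivation of the contradiction into a tree. Each leaf uses an entry of $\alpha$. Call a leaf \emph{exact} unless it is used only for a premise of the form ``$\in\{0,1\}$''. A derived value $0$ needs no exact leaves. A derived value $2$ needs one, with value $2$. By induction on $j$, a derived value $c_j$ needs at most $2^j-1$ exact leaves, all with values in $\{0,1\}$.

Hence a violation of (R4) needs at most $k$ exact leaves with value $2$ and at most $2(2^h-1)=t$ others. The same bounds hold when a variable receives two different values, since at most one of them is $2$, and then $k\ge1$. Let $P$ and $Q$ be the coordinates used by these two kinds of exact leaves, and let $\beta=\alpha|_Q$. The same derivation refutes every tuple described in the lemma.
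\end{proof}

Suppose a set $G$ contains such a tuple for every $P$, $Q$ and $\beta$. The relation generated by $G$ is pp-definable, so it is $A^n$ by Lemma~\ref{cylinder}. To build $G$, take binary tuples showing all patterns on all sets of at most $t$ coordinates, and overwrite at most $k$ entries by $2$ in all possible ways. For the binary tuples we may take $O(\log n)$ random ones, which gives $d(n)=O(n^k\log n)$. We may also take those with at most $t-1$ switches, which gives $(2k+t-1)$-switchability. Propagation and Theorem~\ref{old} put $\QCSP(\Gamma_{k,h})$ in P. This proves item 1.

\subsection{The size of a complete set.}

For a set $S$ of words of equal length and a word $u$, let $S_u=\{v\mid uv\in S\}$. The positions of $v$ keep the numbers they have in $uv$. We say that $S$ \emph{splits along} $\varnothing$ if $S\neq\varnothing$. For a nonempty set of positions $I$ with least element $i$, we say that $S$ splits along $I$ if there is a word $u$, occupying all positions before $i$, such that both $S_{u0}$ and $S_{u1}$ split along $I\setminus\{i\}$. The following is a version of the bound on order shattering from \cite{ARS}.

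\begin{lem}\label{split}
$S$ splits along at most $|S|$ sets.
\end{lem}

\begin{proof}
Let $\mathcal F(S)$ be the family of these sets. We use induction on the length of the words, the case of length $0$ being clear. A member of $\mathcal F(S)$ that avoids the first position lies in some $\mathcal F(S_c)$, $c\in A$. Removing the first position from any other member gives a member of $\mathcal F(S_0)\cap\mathcal F(S_1)$. Hence
$$|\mathcal F(S)|\le\Big|\bigcup_c\mathcal F(S_c)\Big|+|\mathcal F(S_0)\cap\mathcal F(S_1)|\le\sum_c|\mathcal F(S_c)|\le|S|.\qedhere$$
\end{proof}

Let $n$ be large and $m=\lfloor n/2\rfloor$. Choose $P\subseteq[m]$ of size $k$ and $I=\{i_h<\dots<i_1\}\subseteq[n]\setminus[m]$. We build a sentence with the universal variables $x_1,\dots,x_n$.
\begin{enumerate}
\item After $x_m$ we quantify $w$ and the auxiliary variables of a chain of constraints (R1). The chain forces $w=0$ when all $x_i$ with $i\in[m]\setminus P$ lie in $\{0,1\}$.
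\item For $j\in[h]$ we quantify $y_j^0$ and $y_j^1$ immediately before $x_{i_j}$. For $e\in\{0,1\}$ we add the constraint (R3)
$$x_{i_j}=e\ \wedge\ y_{j-1}^0,y_{j-1}^1\in\{1,c_{j-1}\}\ \to\ y_j^e=c_j .$$
\item We impose (R4) on $w$, the variables $x_i$ with $i\in P$, and $y_h^0,y_h^1$.
\end{enumerate}

Consider the game on a set $S$ at a position $u\in A^{i_j-1}$. By induction on $j$, the value $y_j^e=c_j$ is forced if $S_{ue}$ splits along $\{i_{j-1},\dots,i_1\}$. Playing the forced values, and $\bot$ wherever nothing is forced, satisfies all constraints (R1) and (R3). Hence the UP wins on $S$ if and only if $S_u$ splits along $I$ for some $u\in A^m$ \emph{of type $P$}, that is, equal to $2$ on $P$ and in $\{0,1\}$ elsewhere. In particular, he wins on $A^n$, so the sentence is false.

Let $S$ be complete. For a fixed $P$ every choice of $I$ has such a word $u$. By Lemma~\ref{split}, the sum of $|S_u|$ over the words $u$ of type $P$ is at least $\binom{n-m}{h}$. No word has two types, so $|S|\ge\binom mk\binom{n-m}h$. This proves item 2.

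\subsection{The running time.}

In the $k$-Orthogonal Vectors problem we are given sets $V_1,\dots,V_k$, each of $m$ vectors from $\{0,1\}^D$. We ask for $v_1\in V_1,\dots,v_k\in V_k$ that have no common coordinate equal to $1$. Under SETH it cannot be solved in time $O(m^{k-\varepsilon})$ for $D=\lceil\log^2m\rceil$ and any $\varepsilon>0$ (see \cite{VW}).

We treat the sets $V_j$ as disjoint. Take universal variables $x_0$ and $x_v$ for all the vectors $v$, followed by existential variables, with these constraints.
\begin{enumerate}
\item For $j\in[k]$ and $v\in V_j$, the constraint $x_v=2\to z_j=2$.
\item For $p\in[D]$ and $j\in[k]$, a chain of (R1) forcing $w_p=0$ when $x_0$ and all $x_v$ with $v\in V_j$ and $v(p)=1$ lie in $\{0,1\}$.
\item A chain of (R1) forcing $w=0$ when all $w_p$ lie in $\{0,1\}$.
\item The constraint (R4) on $w,z_1,\dots,z_k,x_0,x_0$.
\end{enumerate}
No variable can be forced to take two values. So the sentence is false exactly when some assignment forces all premises of (R4). Given such an assignment, choose $v_j\in V_j$ with $x_{v_j}=2$. Each $w_p$ is forced through some $j$, and for this $j$ we have $v_j(p)=0$. Conversely, given suitable vectors, the UP wins by putting $x_{v_j}=2$ for all $j$ and $1$ everywhere else. The sentence has length $m(\log m)^{O(1)}$, which proves item 3. \qed

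\begin{thebibliography}{99}

\bibitem{ARS} R.~P. Anstee, L.~R\'onyai, and A.~Sali. Shattering news. \emph{Graphs and Combinatorics}, 18, 2002.

\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Mathematische Zeitschrift}, 143, 1975.

\bibitem{Bodirsky} M.~Bodirsky. Taylor CSPs are FPT when parameterized by domain size. arXiv:2612.43838, 2026.

\bibitem{BKB} U.~Bubeck and H.~Kleine B\"uning. Dependency quantified Horn formulas: models and complexity. In \emph{SAT}, 2006.

\bibitem{Bulatov} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem{CMMZ} C.~Carvalho, F.~Madelaine, B.~Martin, and D.~Zhuk. The complexity of quantified constraints: collapsibility, switchability and the algebraic formulation. \emph{ACM Transactions on Computational Logic}, 24, 2023.

\bibitem{Chen} H.~Chen. Quantified constraint satisfaction and the polynomially generated powers property. \emph{Algebra Universalis}, 65, 2011.

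\bibitem{DJT} L.~Daviaud, M.~Jurdzi\'nski, and K.~S. Thejaswini. The Strahler number of a parity game. In \emph{ICALP}, 2020.

\bibitem{Geiger} D.~Geiger. Closed systems of functions and predicates. \emph{Pacific Journal of Mathematics}, 27, 1968.

\bibitem{PRA} G.~Peterson, J.~Reif, and S.~Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. \emph{Computers \& Mathematics with Applications}, 41, 2001.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{Journal of Computer and System Sciences}, 26, 1983.

\bibitem{VW} V.~Vassilevska Williams. On some fine-grained questions in algorithms and complexity. In \emph{Proceedings of the ICM}, 2018.

\bibitem{ZhukGap} D.~Zhuk. The size of generating sets of powers. \emph{Journal of Combinatorial Theory, Series A}, 167, 2019.

\bibitem{ZhukCSP} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{Journal of the ACM}, 67, 2020.

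\bibitem{ZhukPGP} D.~Zhuk. The complexity of the Quantified CSP having the polynomially generated powers property. arXiv preprint, October 2021.

\bibitem{ZhukPi2} D.~Zhuk. $\Pi_2^P$ vs PSpace dichotomy for the Quantified Constraint Satisfaction Problem. arXiv:2404.03844, 2024.

\end{thebibliography}
\end{document}
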